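\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

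\title{Many deformation types of irreducible symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there is a constant $c>0$ such that, for every large $n$, there are at least $cn^9$ pairwise non-homeomorphic irreducible symplectic varieties of dimension $2n$. They are projective, $\Q$-factorial and terminal, their regular loci are simply connected, and they admit Lagrangian fibrations over $\p^n$. We obtain them as covers of the relative Prym varieties of a single K3 surface with an anti-symplectic involution. To tell them apart, we show that the codimensions of their singular strata determine the underlying linear system up to boundedly many choices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The number of deformation types}
Irreducible symplectic varieties are one of the three kinds of factors in the singular Beauville--Bogomolov decomposition \cite{HP}. The first question in their classification is how many of them there are in a given dimension. One example usually produces many others through birational contractions and quasi-\'etale quotients. It is therefore natural to count only those which are $\Q$-factorial and terminal and have simply connected regular locus. Following \cite{BMS}, we call such a projective irreducible symplectic variety a \emph{hyper-K\"ahler variety}.

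Engel--Filipazzi--Greer--Mauri--Svaldi proved that, in each dimension, the hyper-K\"ahler varieties with a Lagrangian fibration form finitely many deformation classes \cite{EFGMS}; see \cite{EM} for the application to manifolds with $b_2\geq 5$. Much less is known about lower bounds. In large dimension only two smooth types are known. The moduli spaces of sheaves on K3 and abelian surfaces studied by Perego--Rapagnetta \cite{PR} give, in dimension $2n$, one type for each square dividing $n-1$ or $n+1$, hence $n^{o(1)}$ types. Terminalizations of quotients \cite{Menet,BGMM,Mazzon,Carini} and compactified Lagrangian fibrations \cite{MT,Matteini,LLX} have supplied further types in particular dimensions. As far as we know, no lower bound by a positive power of $n$ has been proved.

In this paper we show that the number of deformation types of hyper-K\"ahler varieties of dimension $2n$ grows at least like $n^9$.

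\subsection{Deformation types of relative Prym varieties}
Let $S$ be a K3 surface with an anti-symplectic involution $i$ which has fixed points and acts trivially on $\NS(S)$. Let $r$ be the Picard number of $S$, and let $f\colon S\to T=S/i$ be the quotient map. The Prym varieties of the double covers of the curves in a linear system $|C|$ on $T$ fit into a projective symplectic variety $\cP_C\to|C|$, the \emph{relative Prym variety}. This construction goes back to Markushevich--Tikhomirov \cite{MT} and was developed in \cite{ASF,Matteini,SS}. Brakkee--Camere--Grossi--Pertusi--Sacc\`a--Viktorova \cite{BCG} treated it in general and obtained infinite series of irreducible symplectic varieties. They expected these to be new, but did not determine their deformation types.

We fix $S$ and let $C$ vary in a closed convex cone $\cK\subset\Pic(T)_{\mathbb R}$ which has non-empty interior and whose non-zero elements are ample. A statement holds for \emph{large} $C$ if it holds for all but finitely many $C\in\cK\cap\Pic(T)$. In Section~\ref{sec:cover} we attach a hyper-K\"ahler variety to each large $C$.

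\begin{proposition}\label{prop:cover}
For large $C$, the group $\pi_1((\cP_C)_{\reg})$ is finite and abelian. The corresponding universal quasi-\'etale cover $X_C\to\cP_C$ is a hyper-K\"ahler variety with $b_2=24-r$, and $X_C\to|C|$ is a Lagrangian fibration.
\end{proposition}

All the $X_C$ have the same rational Hodge structure in degree two. Nevertheless, their topology almost determines $C$.

\begin{theorem}\label{thm:bounded}
There is a constant $\beta=\beta(S,\cK)$ such that each homeomorphism class contains $X_C$ for at most $\beta$ large classes $C$. The same holds for the varieties $\cP_C$.
\end{theorem}

The point is that $\beta$ does not depend on the dimension, whereas for $r\geq7$ the cone $\cK$ contains at least a constant times $n^{r/2-1}$ linear systems of dimension $n$. This gives our main result.

\begin{theorem}\label{thm:main}
There are constants $c>0$ and $n_0$ such that, for every $n\geq n_0$, there exist at least $cn^9$ pairwise non-homeomorphic hyper-K\"ahler varieties of dimension $2n$.

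More precisely, for every $4\leq b\leq17$ there exist at least $cn^{11-b/2}$ such varieties which have second Betti number $b$ and admit a Lagrangian fibration over $\p^n$.
\end{theorem}

Flat deformations of a hyper-K\"ahler variety are locally trivial \cite{Nam06}, and locally trivial families are topologically trivial \cite{AV}. Moreover, birational hyper-K\"ahler varieties are deformation equivalent \cite[Theorem~6.16]{BL}. So no two of the varieties in Theorem~\ref{thm:main} are deformation equivalent or birational. For each of the K3 surfaces that we use, the exponent is the largest that ample linear systems can give (Remark~\ref{rmk:sharp}). We do not know whether $9$ is optimal among all hyper-K\"ahler varieties.

The proof of Theorem~\ref{thm:bounded} has two parts. In Section~\ref{sec:leaves} we compute the dimensions of the symplectic leaves of $X_C$ with the holomorphic Lefschetz formula. We deduce that the leaves of codimension $O(\sqrt n)$ have only boundedly many different codimensions. This does not require a classification of the leaves. In Section~\ref{sec:quotient} we show that, for any fixed very ample class $E$, one of these codimensions is $4E.(C-2E)$, and that it is topologically visible. Letting $E$ run through a basis of $\Pic(T)_\Q$ recovers $C$ up to boundedly many choices.

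Quotient singularities of relative Prym varieties over reducible curves were found in \cite{MT,ASF,Matteini,SS}, and Section~\ref{sec:quotient} builds on this observation. The use of the fibration to control the fundamental group comes from \cite{MT,ASF,BCG}. Our proof of $\Q$-factoriality is a Shioda--Tate type count, in the spirit of \cite{LLX}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. In this section we fix the notation, recall the facts that we use from \cite{BCG}, and describe the singular members of a large linear system. An irreducible symplectic variety is a projective symplectic variety such that, on every finite quasi-\'etale cover, the algebra of reflexive forms is generated by the pullback of the symplectic form.

\subsection{K3 surfaces with an anti-symplectic involution}
Let $(S,i)$ be as in the introduction. By Nikulin's classification \cite{Nikulin}, recalled in \cite[\S2.1]{BCG}, such a pair exists for every $1\leq r\leq20$. The surface $T$ is smooth and rational, of Picard number $r$. We write $R\subset S$ for the fixed curve and
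\[B=f(R)=B_1\sqcup\dots\sqcup B_s\in|-2K_T|\]
for the branch curve. A superscript $-$ denotes the anti-invariant part under $i$. The space $H^2(S,\Q)^-$ is the transcendental cohomology of $S$. It is an irreducible Hodge structure of dimension $22-r$ and contains no non-zero Hodge class.

Fix a very ample class $A$ on $T$. For $C\in\cK\cap\Pic(T)$ we put
\[D=f^*C,\qquad N=C.A,\qquad n=\dim|C|.\]
From now on $C$ is large, and implied constants never depend on $C$. There is an $\varepsilon>0$ such that $C-\varepsilon NA$ is ample for all non-zero $C\in\cK$. Hence
\begin{equation}\label{eq:eps}
D.D'\geq\varepsilon N\,(f^*A.D')\qquad\text{for every effective divisor $D'$ on $S$.}
\end{equation}
For any fixed divisor $E$, the class $C-E$ is very ample and has no higher cohomology when $C$ is large. In particular,
\begin{equation}\label{eq:n}
n=\tfrac12(C^2-K_T.C)=\tfrac14(D^2+D.R),
\end{equation}
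and $N/\sqrt n$ lies between two positive constants.

\subsection{The relative Prym variety}
Let $M$ be the moduli space of $D$-semistable sheaves on $S$ with Mukai vector $(0,D,-D^2/2)$. We identify its points with polystable sheaves. The functor
\[\tau F=i^*\mathscr{E}xt^1(F,\cO_S(-D))\]
is an exact duality on pure one-dimensional sheaves. It sends a line bundle $L$ on an invariant curve in $|D|$ to $i^*L^{-1}$, and it induces a regular involution of $M$ \cite[\S2.2]{BCG}. Let $\Fix^0(\tau)$ be the irreducible component of the fixed locus which contains the sheaves $\cO_{f^*\Gamma}$ for general $\Gamma\in|C|$. Its normalization is $\cP=\cP_C$; in \cite{BCG} it is denoted by $\cP_D$. We use the following facts.

\begin{enumerate}[(P1)]
\item $\cP$ is a projective symplectic variety of dimension $2n$, and the support map $\eta\colon\cP\to|C|$ is an equidimensional Lagrangian fibration \cite[Propositions~1.1 and 3.11]{BCG}.
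\item Sheaves with integral support are stable. At a stable sheaf $M$ is smooth, and hence so is $\Fix(\tau)$.
\item If $Y\to\Gamma$ is a ramified double cover of smooth curves, the fixed group of $L\mapsto i^*L^{-1}$ on $\Pic^0(Y)$ is connected, of dimension $g(Y)-g(\Gamma)$ \cite[Proposition~2.6]{BCG}.
\end{enumerate}

\subsection{Curves with singular preimage}
For $t\in|C|$ let $\Gamma_t\subset T$ be the corresponding curve, and let $Y_t=f^*\Gamma_t$. We call $p\in T$ a \emph{special point} of $\Gamma_t$ if $Y_t$ is singular over $p$. It is of \emph{type 1} if $\Gamma_t$ is smooth at $p$ and simply tangent to $B$ there. It is of \emph{type 2} if it is a node of $\Gamma_t$ outside $B$. Over such a point $Y_t$ has one node, respectively two nodes.

Let $\Delta_0\subset|C|$ be the locus of singular curves, and for $k\geq1$ let $\Delta_k$ be the locus of curves which are not transverse to $B_k$. These loci are irreducible, as they are images of projective bundles over $T$ and $B_k$. The curve $Y_t$ is smooth exactly when $t$ lies in $U=|C|\setminus\bigcup_k\Delta_k$.

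\begin{lemma}\label{lem:curves}
For large $C$ the following hold.
\begin{enumerate}[(i)]
\item The locus where $Y_t$ is not integral has codimension at least $3$.
\item There is an open set $U_1\supset U$, with complement of codimension at least $2$, such that for $t\in U_1\setminus U$ the curve $Y_t$ is integral and $\Gamma_t$ has a single special point. It is of type 2 if $t\in\Delta_0$, and of type 1 otherwise.
\item Each $\Delta_k$ contains a curve with integral preimage and exactly two special points. Both are of type 2 if $k=0$, and both are of type 1 and lie on $B_k$ if $k\geq1$. They can be smoothed independently in $|C|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For large $C$, sections of $\cO_T(C)$ realize arbitrary $4$-jets at any three distinct points. So we can compute codimensions by counting conditions on jets.

At $p\notin B$, being special imposes three conditions, and the general such jet is a node. Outside a set of jets of codimension $5$, a special point is a node or an ordinary cusp.

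At $p\in B$, choose coordinates with $B=\{y=0\}$, and let $g(x,y)$ be an equation of $\Gamma_t$. Then $Y_t$ is given by $g(x,z^2)=0$, and $p$ is special if and only if $g=g_x=0$ at $p$. It is of type 1 if $g_yg_{xx}\neq0$. Outside a set of jets of codimension $4$, there are two other cases. Either $g_{xx}=0$ and $g_yg_{xxx}\neq0$, and $Y_t$ has a cusp. Or $g_y=0$, $g_{xx}\neq0$ and the Hessian of $g$ is non-degenerate, and $Y_t$ has a tacnode.

Now let the points vary. Outside codimension $3$ in $|C|$, there are at most two special points, each on the above list. Then $Y_t$ is reduced with $\delta$-invariant at most $4$. Suppose that $Y_t=D_1+D_2$ with $D_1,D_2$ effective and $0<D.D_1\leq D^2/2$. The Hodge index theorem and \eqref{eq:eps} give
\[4\geq D_1.D_2=D.D_1-D_1^2\geq D.D_1-\frac{(D.D_1)^2}{D^2}\geq\frac{\varepsilon N}{2},\]
which is false for large $C$. This proves (i), and the same count proves (ii). Two special points as in (iii) impose independent conditions and occur in codimension exactly $2$. So a general curve having them satisfies (iii).
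\end{proof}

Let $\cY\to|C|$ be the family of the curves $Y_t$, and let $\cG=\Pic^0(\cY_{U_1}/U_1)^\tau$. This is a smooth group scheme over $U_1$.

\begin{lemma}\label{lem:G}
The fibres of $\cG\to U_1$ are connected. Moreover, $\cG$ is an open subset of $\cP_{\reg}$, and $\cG_t$ is dense in $\eta^{-1}(t)$ for every $t\in U_1$.
\end{lemma}

\begin{proof}
Over $U$ this is (P3). For $t\in U_1\setminus U$, the normalization $\widetilde Y_t$ is a ramified double cover, so $\Pic^0(\widetilde Y_t)^\tau$ is connected by (P3). It is therefore the image of $1+\tau$, and $\cG_t$ surjects onto it. The kernel is the $\tau$-fixed part of the maximal torus of $\Pic^0(Y_t)$. This is $\CC^*$, because $i$ exchanges the two branches of the node in type 1 and the two nodes in type 2. So $\cG_t$ is connected, and $\cG$ is an irreducible open subset of $\Fix^0(\tau)$ consisting of stable sheaves. The fixed sheaves on $Y_t$ which are not locally free come from $\widetilde Y_t$ and form a set of dimension at most $n-1$; see \cite[Lemmas~2.9 and 2.10]{BCG}. The density follows from (P1).
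\end{proof}

\section{The universal quasi-\'etale cover}\label{sec:cover}

In this section we prove Proposition~\ref{prop:cover}. We first bound the fundamental group $\Pi=\pi_1(\cP_{\reg})$, and then compute the second cohomology of the cover.

\subsection{The Prym local system}
Let $\VV$ be the local system on $U$ with fibre $H^1(Y_t,\Q)^-$. The Leray spectral sequence gives $H^1(U,\VV)=H^2(\cY_U,\Q)^-$, which carries a mixed Hodge structure. We use two results from \cite{Deligne}. For a smooth variety, $W_2H^2$ is the image of $H^2$ of any smooth compactification. For a smooth projective family over a smooth base, $W_2H^2$ of the total space surjects onto the monodromy invariants in $H^2$ of a fibre.

\begin{lemma}\label{lem:V}
We have $\dim H^0(U,\VV\otimes\VV)=1$ and $H^0(U,\VV)=0$. Moreover, $W_2H^1(U,\VV)$ is a quotient of $H^2(S,\Q)^-$.
\end{lemma}

\begin{proof}
The variety $\cY$ is a projective bundle over $S$, so $H^2(\cY,\Q)^-=H^2(S,\Q)^-$. This gives the last statement.

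In $\cY_U\times_U\cY_U$ consider the irreducible divisors $\{y=x\}$ and $\{y=i(x)\}$. Since $C$ is very ample, their complement is open in a projective bundle over $\{(x,y)\in S\times S\mid f(x)\neq f(y)\}$. Hence $W_2H^2(\cY_U\times_U\cY_U,\Q)$ is spanned by the two divisors and by classes pulled back from $|C|$ and from the two copies of $S$. Restrict to a fibre and project to the K\"unneth component $\VV_t\otimes\VV_t$. The pulled back classes go to zero, and the two divisors go to opposite classes. So the invariants of $\VV\otimes\VV$ are spanned by the intersection form. As this form is alternating, no tensor $v\otimes v$ with $v\neq0$ is invariant, and so $H^0(U,\VV)=0$.
\end{proof}

For $t\in U_1$ we have $\cG_t=H^1(Y_t,\cO)^-/\Lambda_t$, where $\Lambda_t=H^1(Y_t,\Z)^-$. Thus $\pi_1(\cG_t)=\Lambda_t$.

\begin{proposition}\label{prop:pi1}
The group $\Pi$ is finite and abelian, and $\Lambda_t\to\Pi$ is surjective for every $t\in U_1$.
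\end{proposition}

\begin{proof}
Let $t\in U$. The morphism $\cG\to U_1$ is smooth and surjective with connected fibres, so the sequence $\Lambda_t\to\pi_1(\cG)\to\pi_1(U_1)$ is exact \cite[Lemma~1.5]{Nori}. Now $U_1$ is simply connected, and $\pi_1(\cG)$ surjects onto $\Pi$. Hence $\Lambda_t\to\Pi$ is surjective and $\Pi$ is abelian. The monodromy acts on $\Lambda_t$ by conjugation in $\pi_1(\cG_U)$, so $\Pi$ is a quotient of the group of coinvariants of $\Lambda_t$. This group is finite, because $\VV$ is self-dual and has no invariants.

The lattices $\Lambda_u$ form a local system on the connected set $\Delta_k\cap U_1$, so they all have the same image $\Pi_k\subset\Pi$. We must show that $\Pi_k=\Pi$. Take a curve as in Lemma~\ref{lem:curves}(iii), with special points $p$ and $p'$. Near it choose $t\in U$ and $u,u'\in\Delta_k\cap U_1$, such that $p$ persists in $\Gamma_u$ and $p'$ persists in $\Gamma_{u'}$. Let $\alpha,\alpha'\in H_1(Y_t,\Z)$ be the vanishing cycles of a node over $p$ and of a node over $p'$. Specialization gives identifications
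\[\Lambda_u=\{\lambda\in\Lambda_t\mid\lambda(\alpha)=0\},\qquad\Lambda_{u'}=\{\lambda\in\Lambda_t\mid\lambda(\alpha')=0\},\]
compatible with the maps to $\Pi$. It suffices to find $\lambda\in\Lambda_t$ with $\lambda(\alpha)=\pm1$ and $\lambda(\alpha')=0$, since then $\Lambda_t=\Lambda_u+\Lambda_{u'}$.

If $k=0$, then $\alpha,i\alpha,\alpha',i\alpha'$ are the vanishing cycles of an irreducible curve with four nodes, so they are part of a basis of $H_1(Y_t,\Z)$. Choose $x\in H^1(Y_t,\Z)$ with values $1,0,0,0$ on them, and put $\lambda=x-i^*x$.

If $k\geq1$, then $\alpha$ and $\alpha'$ are the preimages of two disjoint arcs in $\Gamma_t$, each joining two branch points. Join an endpoint of the first arc to a fifth branch point, by an embedded arc which otherwise avoids $B$ and both arcs. Its preimage is an anti-invariant cycle which crosses $\alpha$ once and misses $\alpha'$. We take for $\lambda$ its Poincar\'e dual.
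\end{proof}

We define $X=X_C$ as the normalization of $\cP$ in the universal cover of $\cP_{\reg}$, and write $\xi\colon X\to|C|$ for the induced map.

\subsection{Proof of Proposition~\ref{prop:cover}}
The variety $X$ is a finite quasi-\'etale cover of $\cP$, so it is a projective symplectic variety. Its regular locus contains the universal cover of $\cP_{\reg}$ as a Zariski open subset, and hence is simply connected. By (P1), (P2) and Lemma~\ref{lem:curves}(i), the singular locus of $X$ has codimension at least $3$. This codimension is even \cite{Kaledin}, so it is at least $4$, and $X$ is terminal by \cite{Nam01}.

By Lemma~\ref{lem:G} and Proposition~\ref{prop:pi1}, the fibres of $\xi$ over $U_1$ are irreducible. So $\xi$ is a Lagrangian fibration. As it is equidimensional, each $\xi^{-1}(\Delta_k)$ is irreducible. Its class is therefore a rational multiple of $\ell=\xi^*\cO(1)$.

The group $\Pi$ acts by translations on the fibres of $X_U\to U$, so $H^2(X_U,\Q)=H^2(\cG_U,\Q)$. The eigenspaces of multiplication by $2$ on the abelian scheme $\cG_U$ give a decomposition of mixed Hodge structures
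\[H^2(\cG_U,\Q)=H^2(U,\Q)\oplus H^1(U,\VV)\oplus H^0(U,\textstyle\bigwedge^2\VV).\]
Here the middle term is identified with $H^2(\cY_U,\Q)^-$ by pullback along the map $\cY_U\to\cG_U$, $x\mapsto\cO(x-i(x))$. Since $U$ is the complement of a hypersurface in $\p^n$, we have $W_2H^2(U,\Q)=0$. By Lemma~\ref{lem:V},
\[W_2H^2(X_U,\Q)\cong H'\oplus\Q(-1),\]
where $H'$ is a quotient of $H^2(S,\Q)^-$.

Let $\widetilde X\to X$ be a projective resolution which is an isomorphism over $X_{\reg}$; it is simply connected. The kernel of the surjection $H^2(\widetilde X,\Q)\to W_2H^2(X_U,\Q)$ is spanned by $\ell$ and the exceptional divisors. As $\widetilde X$ carries a non-zero holomorphic $2$-form, $H'\neq0$. Hence $H'=H^2(S,\Q)^-$ and $h^{2,0}(\widetilde X)=1$.

Since $H'$ has no non-zero Hodge class, the divisor class group of $X$ has rank at most $2$. The class $\ell$ and an ample class are independent and Cartier, so $X$ is $\Q$-factorial of Picard number $2$. As $X$ has rational singularities, $H^2(X,\Q)$ is a sub-Hodge structure of $H^2(\widetilde X,\Q)$ containing $H^{2,0}$, and its Hodge classes are $\Pic(X)_\Q$; see \cite[\S\S2--3]{BL}. Therefore
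\[H^2(X,\Q)\cong H^2(S,\Q)^-\oplus\Q(-1)^{2},\qquad b_2(X)=24-r.\]

Finally, $X$ has no non-trivial quasi-\'etale cover. By the decomposition theorem \cite[Theorem~1.5]{HP}, it is a product of irreducible symplectic varieties and of Calabi--Yau varieties of dimension at least $3$. The symplectic form excludes the latter, and $h^{2,0}(\widetilde X)=1$ leaves a single factor. \qed

\begin{remark}\label{rmk:pi1}
The cover is needed when $B$ has at least three components. Indeed, $\cP\setminus\cG$ has codimension at least $2$, and meridians of the divisors $\cG\setminus\cG_U$ can be chosen in the zero section. So $\Pi$ is the whole group of coinvariants of $\Lambda_t$, for $t\in U$. The group $\Lambda_t/2\Lambda_t=\cG_t[2]$ surjects naturally onto the group of even subsets of $\Gamma_t\cap B$ modulo complementation \cite[\S3]{Mumford}. The monodromy preserves the parity of the number of points of a subset on each $B_k$. Hence $\Pi\neq0$ if $s\geq3$. Thus the simple connectedness stated in \cite[Theorem~4.1]{BCG} needs an additional hypothesis on $B$, and we do not use it. For large $C$ the variety $\cP_C=X_C/\Pi$ is still irreducible symplectic.
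\end{remark}

\section{Symplectic leaves}\label{sec:leaves}

By Kaledin \cite{Kaledin}, the stratification of a symplectic variety by iterated singular loci has symplectic strata, whose tangent spaces are spanned by local Hamiltonian vector fields. The connected components of the strata are the \emph{leaves}. The flows of these vector fields show that the local analytic type of the variety is constant along each leaf. The main result of this section is the following.

\begin{proposition}\label{prop:few}
For every $\kappa>0$ there is a constant $\beta_0$ such that, for all large $C$, at most $\beta_0$ integers in $[0,\kappa N]$ are codimensions of leaves of $X_C$. The same holds for $\cP_C$.
\end{proposition}

We give the proof for $X$. It applies without change to $\cP$.

\subsection{The dimension of a leaf}
Let $F=\bigoplus_jF_j^{\oplus m_j}$ be a point of $\Fix(\tau)$, where the $F_j$ are stable and pairwise non-isomorphic. Put $D_j=c_1(F_j)$, so that $\dim\Ext^1(F_j,F_j)=D_j^2+2$. The duality $\tau$ permutes the $F_j$. If $\tau F_j\cong F_j$, then $\tau$ acts on the moduli space of stable sheaves near $F_j$, and we let $t_j$ be the trace of its differential on $\Ext^1(F_j,F_j)$. Otherwise we put $t_j=0$.

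\begin{lemma}\label{lem:leaf}
Let $Z$ be a leaf of $X$, and let $F\in M$ be the image of a general point $x\in Z$. Then
\[\dim Z=\tfrac12\sum_j(D_j^2+2+t_j).\]
\end{lemma}

\begin{proof}
Let $\Sigma\subset M$ be the stratum of polystable sheaves of the same type as $F$. By formality \cite{BZ,AS}, the germ $(M,F)$ is isomorphic to the germ at the origin of $\mu^{-1}(0)\git\Aut(F)$, compatibly with the stratifications by stabilizer type. Here $\mu$ is the moment map on $\Ext^1(F,F)$. The invariant subspace
\[V_0=\bigoplus_j\Ext^1(F_j,F_j)\]
splits off as a direct factor of this quotient, and it corresponds to $\Sigma$. So $\Sigma$ is smooth with $T_F\Sigma=V_0$, and each vector in $V_0$ extends to a holomorphic vector field on a neighbourhood of $F$ in $M$. The involution $\tau$ has trace $\sum t_j$ on $V_0$. Hence the right hand side of the formula is $\dim V_0^\tau$.

There are finitely many strata, so the finite map $q\colon X\to M$ sends a neighbourhood of $x$ in $Z$ into $\Sigma^\tau$. Thus $\dim Z\leq\dim V_0^\tau$.

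Conversely, by averaging, each $v\in V_0^\tau$ extends to a $\tau$-invariant vector field near $F$. This field is tangent to $\Fix(\tau)$ at stable points. Over the stable locus, $q$ is \'etale onto $\Fix^0(\tau)$, so the field lifts to $X$ there. The remaining part of $X$ has codimension at least $2$, so by normality the lift extends to a neighbourhood of $x$. The flow of the lift preserves the iterated singular loci. Its value at $x$ therefore lies in $T_xZ$, and $dq$ maps it to $v$. Hence $\dim Z\geq\dim V_0^\tau$.
\end{proof}

The traces $t_j$ are determined by the classes $D_j$, up to a sign and a bounded error. This holds however singular or non-reduced the support is.

\begin{lemma}\label{lem:trace}
Let $F$ be a stable pure one-dimensional sheaf with $\tau F\cong F$, and let $t$ be the trace of $d\tau$ on $\Ext^1(F,F)$. Then, for one choice of sign,
\[|t\pm c_1(F).R|\leq2.\]
\end{lemma}

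\begin{proof}
Choose an isomorphism $\varphi\colon F\to\tau F$. Since $F$ is simple, $\tau(\varphi)=\pm\varphi$. A first order deformation of $F$ is a self-extension, so $d\tau$ is, up to sign, the map $a\mapsto\varphi^{-1}\tau(a)\varphi$.

Consider the perfect complex
\[Q=R\mathscr{H}om(F\otimes^Li^*F,\cO_S(-D)).\]
Exchanging the two factors, and using the linearization of $\cO_S(-D)=f^*\cO_T(-C)$, we make $Q$ equivariant under $i$. By adjunction, $H^{k+1}(S,Q)=\Ext^k(F,\tau F)$. Up to sign, the induced involution of this space is the transposition $b\mapsto\tau(b)$. For $b=\varphi a$ we have $\tau(b)=\pm\tau(a)\varphi$, so the trace for $k=1$ is $\pm t$. The spaces for $k=0$ and $k=2$ are one-dimensional. Hence the Lefschetz number of $Q$ differs from $\pm t$ by at most $2$.

Let $Q^\pm$ be the eigencomplexes of the derived restriction of $Q$ to $R$. By the holomorphic Lefschetz formula \cite[\S4]{AtS}, the Lefschetz number equals
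\[\int_R\frac{\operatorname{ch}(Q^+-Q^-)\operatorname{td}(R)}{1+e^{-c_1(N_{R/S})}}.\]
Let $w\in K(R)$ be the class of the derived dual of $F$, restricted to $R$. It has rank $0$ on each component of $R$, and total degree $-c_1(F).R$. On $R$ the involution exchanges the factors of $w\otimes w$ and acts trivially on $\cO_R(-D)$. Therefore
\[Q^+-Q^-=(\operatorname{Sym}^2w-\textstyle\bigwedge^2w)\cdot\cO_R(-D)=\psi^2(w)\cdot\cO_R(-D),\]
where $\psi^2$ is the Adams operation. This class has rank $0$ and degree $-2c_1(F).R$. So the integral is $-c_1(F).R$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:few}}
Let $Z$ be a leaf of codimension at most $\kappa N$, and let $F$ be as in Lemma~\ref{lem:leaf}. By \eqref{eq:n},
\begin{equation}\label{eq:codim}
2\codim Z=D^2+D.R-\sum_j(D_j^2+2+t_j).
\end{equation}
The degrees $a_j=f^*A.D_j$ are positive integers with $\sum a_j\leq2N$. Choose $c_0$ such that both $c_0f^*A+R$ and $c_0f^*A-R$ are ample. Lemma~\ref{lem:trace} gives $|t_j|\leq c_0a_j+2$, so $\sum_j(2+t_j)=O(N)$. Since also $D.R=O(N)$, we obtain
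\[D^2-\sum_jD_j^2=O(N).\]
Number the summands so that $D.D_0$ is the largest of the $D.D_j$. As $\sum_jD.D_j\leq D^2$, the Hodge index theorem gives
\[\sum_jD_j^2\leq\sum_j\frac{(D.D_j)^2}{D^2}\leq D.D_0.\]
The class $D'=D-D_0$ is effective or zero, and we have shown that $D.D'=O(N)$. By \eqref{eq:eps}, the degree $f^*A.D'$ is bounded. So $D'$ lies in a finite set of classes which does not depend on $C$.

It follows that the summands with $j\neq0$ are bounded in number and in degree, and they contribute $O(1)$ to \eqref{eq:codim}. By Lemma~\ref{lem:trace}, we have $t_0=e\,D.R+O(1)$ for some $e\in\{-1,0,1\}$. Thus
\[2\codim Z=2D.D'+(1-e)\,D.R+O(1).\]
For given $C$, there are boundedly many choices for $D'$, for $e$ and for the integer $O(1)$. \qed

\section{Quotient singularities}\label{sec:quotient}

We now exhibit leaves whose codimensions are prescribed affine linear functions of $C$.

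\begin{proposition}\label{prop:quotient}
Let $E$ be a very ample class on $T$, and put $k=2E.(C-2E)$. For large $C$, both $\cP_C$ and $X_C$ have a point whose analytic germ is the germ at the origin of
\[\CC^{2n-2k}\times(\CC^{2k}/\pm1).\]
\end{proposition}

A singularity of this form on $\cP$ may become smooth on the cover $X$. To find one which survives, we use curves with three components, two of which can be exchanged by monodromy.

Put $C_0=C-2E$ and $C_1=C_2=E$; these classes are very ample. We call a triple of smooth curves $\Gamma_j\in|C_j|$ \emph{admissible} if $\Gamma_0+\Gamma_1+\Gamma_2+B$ has simple normal crossings. For such a triple, the curves $Y_j=f^*\Gamma_j$ are smooth ramified double covers. Their union $Y$ is nodal, and $i$ permutes its nodes freely.

Let $\cZ$ be the space of admissible triples together with line bundles $F_j$ on $Y_j$ such that $\chi(F_j)=-D.Y_j/2$ and $\tau F_j\cong F_j$. The direct sum $F=F_0\oplus F_1\oplus F_2$ defines a morphism $\cZ\to\Fix(\tau)$.

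\subsection{Decomposable sheaves on the main component}

\begin{lemma}\label{lem:exists}
Over every admissible triple there is a point of $\cZ$ which maps to $\Fix^0(\tau)$.
\end{lemma}

\begin{proof}
A proper subcurve $Y'\subset Y$ satisfies $\chi(\cO_{Y'})=-(Y')^2/2>-D.Y'/2$. So all line bundles of multidegree zero on $Y$ are stable. In particular $\cO_Y\in\Fix^0(\tau)$.

Let $\mathbb T$ be the identity component of the $\tau$-fixed part of the maximal torus of $\Pic^0(Y)$. It acts by tensor product on the projective moduli space of semistable rank one sheaves on $Y$. The orbit of $\cO_Y$ is connected and consists of stable $\tau$-fixed sheaves. By (P2) it lies in $\Fix^0(\tau)$, and so does its closure. By Borel's fixed point theorem, the closure contains a polystable sheaf $F$ with $F\otimes L\cong F$ for all $L\in\mathbb T$.

Write $F=\nu_*F'$, where $F'$ is a line bundle and $\nu$ is the partial normalization at the nodes where $F$ is not locally free. This set of nodes is $i$-invariant, since $\tau F\cong F$. Moreover, $\nu^*L$ is trivial for every $L\in\mathbb T$.

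Suppose that a node $y\in Y_j\cap Y_l$ is not normalized. Then neither is $i(y)$, and these two nodes form a cycle in the dual graph. Glue the trivial bundles on the components, from $Y_j$ to $Y_l$, by $\lambda$ at $y$ and by $\lambda^{-1}$ at $i(y)$, and use the trivial gluing at all other nodes. The resulting bundle $L_\lambda$ lies in $\mathbb T$ and has holonomy $\lambda^2$ around the cycle. So $\nu^*L_\lambda$ is non-trivial for general $\lambda$, a contradiction.

Hence all nodes are normalized, and $F$ is a sum of line bundles $F_j$ on the $Y_j$. Semistability gives the values of $\chi(F_j)$, and $\tau F_j\cong F_j$ because the supports are distinct and invariant.
\end{proof}

\subsection{The local model}
For $F$ in the image of $\cZ$, let $H=\Aut(F)/\CC^*\cong(\CC^*)^2$. Its $2$-torsion subgroup is $H[2]=\{1,\sigma_0,\sigma_1,\sigma_2\}$, where $\sigma_j$ acts by $-1$ on $F_j$ and by $1$ on the other summands. Note that $\sigma_0=\sigma_1\sigma_2$.

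\begin{lemma}\label{lem:local}
Let $F\in\Fix^0(\tau)$ be in the image of $\cZ$. Then $\Fix(\tau)$ is analytically irreducible at $F$. The germ of $\cP$ at the point over $F$ is the germ at the origin of
\[V'\times(V'_{01}\oplus V'_{02}\oplus V'_{12})/H[2],\qquad\dim V'_{jl}=2C_j.C_l.\]
Here $V'$ is a vector space, and $\sigma_m$ acts on $V'_{jl}$ by $-1$ if $m\in\{j,l\}$ and trivially otherwise.
\end{lemma}

\begin{proof}
We first construct a slice on which $\tau$ acts. Fix $d\gg0$, and consider the scheme of semistable sheaves $G$ of class $(0,D,-D^2/2)$ together with bases of $H^0(G(dD))$ and of $H^0((\tau G)(dD))$. It is a principal bundle over the usual open subset of the Quot scheme, and $M$ is its good quotient by $\mathrm{GL}\times\mathrm{GL}$. The involution $\tau$ lifts to this scheme by exchanging the two bases.

Apply Luna's slice theorem \cite{Luna} to the reductive group generated by $\mathrm{GL}\times\mathrm{GL}$ and this lift, at a point over the polystable sheaf $F$. The stabilizer contains $\Aut(F)$ with index two. Let $\theta$ be an element of the other coset. We obtain a closed analytic subspace $W$ of a saturated neighbourhood of $0$ in $V=\Ext^1(F,F)$, invariant under the linear actions of $H$ and $\theta$, and an isomorphism of germs
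\[(W\git H,0)\cong(M,F)\]
under which $\theta$ induces $\tau$. As $\tau$ is contravariant and fixes each $F_j$, we have $\theta h\theta^{-1}=h^{-1}$ for $h\in H$.

Next we bound the dimension of $V^\theta$. Write $V=\bigoplus V_{jl}$ with $V_{jl}=\Ext^1(F_j,F_l)$. For $j\neq l$, the spaces $V_{jl}$ and $V_{lj}$ are weight spaces of $H$ with opposite weights. So $\theta$ exchanges them, and
\[V'_{jl}:=(V_{jl}\oplus V_{lj})^\theta\]
has dimension at most $\dim V_{jl}=Y_j.Y_l=2C_j.C_l$. On $V_{jj}$ the element $\theta$ acts as $d\tau$. Near $F_j$, the $\tau$-fixed sheaves are supported on pullbacks of curves in $|C_j|$, and those on a given curve form a torsor under its Prym variety. Both $|C_j|$ and this Prym variety have dimension $n_j=\frac12(C_j^2-K_T.C_j)$, by \cite[Corollary~2.13]{BCG} and (P3). So $V':=\bigoplus_jV_{jj}^\theta$ has dimension at most $2\sum n_j$. By \eqref{eq:n},
\begin{equation}\label{eq:Vtheta}
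\dim V^\theta\leq2\sum_jn_j+2\sum_{j<l}C_j.C_l=2n.
\end{equation}

We claim that $W^\theta\to(W\git H)^\theta$ is finite and surjective. A fixed point of the quotient corresponds to a closed orbit $Hw$ with $\theta w=hw$ for some $h\in H$. If $g^2=h$, then $gw$ is fixed by $\theta$. This proves surjectivity. If $u$ is a linear form on $V_{jl}$, then $u\cdot(u\circ\theta)$ is $H$-invariant and restricts to $u^2$ on $V^\theta$. So the map is finite, and only $0$ maps to $0$.

Since $F\in\Fix^0(\tau)$, the germ $W^\theta\subset V^\theta$ has dimension at least $2n$. Comparing with \eqref{eq:Vtheta}, we find that $W^\theta=V^\theta$ near $0$, and that all the inequalities above are equalities. In particular, $\Fix(\tau)$ is irreducible at $F$.

A general point of $V^\theta$ has a non-zero component in each $V_{jl}$ with $j\neq l$. So its $H$-orbit is closed and its stabilizer is trivial. If $w$ is such a point and $hw$ is also fixed by $\theta$, then $h^2=1$. Hence $V^\theta/H[2]\to\Fix(\tau)$ is finite and generically injective, and it is therefore the normalization.
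\end{proof}

\subsection{Proof of Proposition~\ref{prop:quotient}}
The space $\cZ$ is proper over the connected space of admissible triples. Its fibres are non-empty by Lemma~\ref{lem:exists}. They are torsors under a product of three Prym varieties, so they are connected by (P3). Hence $\cZ$ is connected. The preimage of $\Fix^0(\tau)$ in $\cZ$ is closed and non-empty, and it is open by Lemma~\ref{lem:local}. So Lemma~\ref{lem:local} applies at every $z\in\cZ$.

The local fundamental group of $\cP_{\reg}$ at the image of $z$ is $H[2]$. As $\Pi$ is abelian, this gives a well-defined homomorphism $\rho_z\colon H[2]\to\Pi$. The singular locus of $\cP$ has three branches at this point, namely the images of the fixed spaces of the $\sigma_j$. The element $\sigma_j$ generates the local fundamental group at a general point of the $j$-th branch. This branch is the one along which a deformation of $F_j$ remains a direct summand. Thus the labelling does not depend on the slice. Points of $\cZ$ near $z$ map to $V'\times\{0\}$, with the same labelling of the branches. So each $\rho_z(\sigma_j)$ is locally constant in $z$, and hence constant on $\cZ$.

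Exchanging $(\Gamma_1,F_1)$ and $(\Gamma_2,F_2)$ gives another point of $\cZ$. It has the same image in $\cP$, with the labels $\sigma_1$ and $\sigma_2$ exchanged. Therefore $\rho_z(\sigma_1)=\rho_z(\sigma_2)$, and
\[\rho_z(\sigma_0)=\rho_z(\sigma_1\sigma_2)=\rho_z(\sigma_1)^2=1.\]

At a general point of the branch of $\sigma_0$, the germ of $\cP$ is $\CC^{2n-2k}\times(\CC^{2k}/\pm1)$, because
\[\dim V'_{01}+\dim V'_{02}=4E.(C-2E)=2k.\]
Its local fundamental group maps trivially to $\Pi$. So the cover $X\to\cP$ is trivial over a neighbourhood of this point, and $X$ has the same germ. \qed

\section{Counting deformation types}\label{sec:count}

We now combine the two previous sections, and then count linear systems of a given dimension.

\subsection{Proof of Theorem~\ref{thm:bounded}}
Let $X^{\mathrm{nm}}\subset X$ be the set of points at which $X$ is not a topological manifold. Using topological dimension, define
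\[I(X)=\bigl\{\tfrac12(\dim_{\mathrm{top}}X-\dim_{\mathrm{top},x}X^{\mathrm{nm}})\bigm|x\in X^{\mathrm{nm}}\bigr\}.\]
This set is a homeomorphism invariant. Since $X^{\mathrm{nm}}$ is a finite union of leaves, every element of $I(X)$ is the codimension of a leaf.

The space $\CC^{2n-2k}\times(\CC^{2k}/\pm1)$ fails to be a manifold exactly along $\CC^{2n-2k}\times\{0\}$. Indeed, its local homology there is a shift of the reduced homology of $\mathbb{RP}^{4k-1}$, which has torsion. Choose very ample classes $E_1,\dots,E_r$ forming a basis of $\Pic(T)_\Q$. By Proposition~\ref{prop:quotient}, for large $C$ we have
\[d_a(C):=4E_a.(C-2E_a)\in I(X_C),\qquad a=1,\dots,r.\]
The numbers $d_1(C),\dots,d_r(C)$ determine $C$.

Fix a large $C$, and let $C'$ be a large class such that $X_{C'}$ is homeomorphic to $X_C$. Then $\dim|C'|=n$, so $C'.A=O(N)$. Hence $d_a(C')\leq\kappa N$, where $\kappa$ does not depend on $C$ or $C'$. Each $d_a(C')$ thus lies in $I(X_C)\cap[0,\kappa N]$, which has at most $\beta_0$ elements by Proposition~\ref{prop:few}. So there are at most $\beta=\beta_0^r$ possibilities for $C'$. The same proof applies to $\cP_C$. \qed

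\subsection{Linear systems of given dimension}

\begin{lemma}\label{lem:count}
Assume $r\geq7$. There is a constant $c_1>0$ such that, for every large $n$, at least $c_1n^{r/2-1}$ classes $C\in\cK\cap\Pic(T)$ satisfy $\frac12(C^2-K_T.C)=n$.
\end{lemma}

\begin{proof}
Put $m=r-2\geq5$. After an elementary transformation if necessary, $T$ is an iterated blow-up of a Hirzebruch surface of even index. So $\Pic(T)$ has a basis $h_1,h_2,e_1,\dots,e_m$, in which the only non-zero products are $h_1.h_2=1$ and $e_a^2=-1$, and $K_T=-2h_1-2h_2+\sum e_a$. For $C=(x-1)h_1+(y-1)h_2-\sum z_ae_a$, the equation becomes
\begin{equation}\label{eq:quadric}
xy=n+1+\sum_{a=1}^m\frac{z_a(z_a+1)}2.
\end{equation}

Choose a point $\bar xh_1+\bar yh_2-\sum\bar z_ae_a$ of square $2$ in the interior of $\cK$. We have $\bar x>0$, since $h_2$ is effective by Riemann--Roch. Let $\delta>0$ be small, and put $L=\lfloor\delta\sqrt n\rfloor$. Let $J,J_1,\dots,J_m$ be the intervals of $L$ consecutive integers which start at $\lfloor\bar x\sqrt n\rfloor,\lfloor\bar z_1\sqrt n\rfloor,\dots,\lfloor\bar z_m\sqrt n\rfloor$. A solution of \eqref{eq:quadric} with $x\in J$ and $z_a\in J_a$ has $y=\bar y\sqrt n+O(\delta\sqrt n)$. So it lies in $\cK$ once $\delta$ is small and $n$ is large. We fix such a $\delta$.

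For odd $x\in J$, let $\nu(x)$ be the number of $z\in\prod J_a$ for which $x$ divides the right hand side of \eqref{eq:quadric}. Writing $\mathbf e(w)=\exp(2\pi\sqrt{-1}\,w)$, we have
\[x\,\nu(x)=\sum_{q\mid x}\ \sum_{u\in(\Z/q)^\times}\mathbf e\Bigl(\frac{u(n+1)}q\Bigr)\prod_{a=1}^m\ \sum_{z\in J_a}\mathbf e\Bigl(\frac{uz(z+1)}{2q}\Bigr).\]
The term $q=1$ equals $L^m$. For odd $q>1$, a complete quadratic Gauss sum with invertible leading coefficient has absolute value $\sqrt q$. By completion, each sum over $J_a$ has absolute value at most $L/\sqrt q+O(\sqrt q\log q)$. The terms with $q>1$ therefore contribute at most
\[L^m\sum_{q\mid x,\ q>1}q^{1-m/2}\Bigl(1+O\Bigl(\frac{q\log q}L\Bigr)\Bigr)^m.\]
Here $q^{1-m/2}\leq q^{-3/2}$. For $q\leq\sqrt L$ the last factor is $1+o(1)$. Since $q\leq x=O(L)$, the terms with $q>\sqrt L$ add only $O(L^{-1/4}\log^mL)$ to the sum. Finally,
\[\sum_{q\geq3\text{ odd}}q^{-3/2}=(1-2^{-3/2})\zeta(3/2)-1<0.7.\]
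Hence $\nu(x)\geq L^m/(4x)$ for large $n$. Summing over the odd $x\in J$ gives at least a positive constant times $n^{m/2}$ solutions.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Given $4\leq b\leq17$, choose $(S,i)$ with $r=24-b$, so that $7\leq r\leq20$, and fix a cone $\cK$. For large $n$, Lemma~\ref{lem:count} gives at least $c_1n^{11-b/2}$ classes $C\in\cK$ with $\dim|C|=n$, and all of them are large. By Proposition~\ref{prop:cover}, each $X_C$ is a hyper-K\"ahler variety of dimension $2n$ with $b_2=b$ and a Lagrangian fibration over $\p^n$. By Theorem~\ref{thm:bounded}, these varieties represent at least $(c_1/\beta)\,n^{11-b/2}$ homeomorphism types. The case $b=4$ gives the first statement. \qed

\begin{remark}\label{rmk:sharp}
For fixed $S$ with $r\geq7$, allowing all ample classes $C$ does not improve the exponent $r/2-1$. The class $2D+R$ is effective and meets every $(-2)$-curve non-negatively, so it is nef. It has square $16n+R^2$ and determines $C$. By Siegel's formula \cite{Siegel}, the vectors of this square form $O(n^{r/2-1})$ orbits under the isometry group of $\NS(S)$. The nef cone is a fundamental domain for the Weyl group, and the image of $\Aut(S)$ has finite index in its stabilizer. Every automorphism of $S$ commutes with $i$, by the Torelli theorem. So there are only $O(n^{r/2-1})$ isomorphism classes of relative Prym varieties $\cP_C$ of dimension $2n$ with $C$ ample.
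\end{remark}

\end{document}
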